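# Sharp dimension bounds for the Proj of a divisorial filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutkosky constructed singular three-dimensional local rings carrying a divisorial filtration whose Rees algebra has non-Noetherian Proj. He asked whether the fiber cone of a divisorial filtration can have infinitely many minimal primes. We show that a non-Noetherian Proj occurs over *every* Noetherian local domain of dimension at least three. We answer his question affirmatively over *every* excellent local domain of dimension at least four, by constructing a Proj whose closed fiber has infinitely many components of positive dimension. For excellent normal local domains, both dimension bounds are sharp.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a Noetherian local domain. A valuation $v$ of its fraction field, nonnegative on $R$ and with center $\mathfrak p$, is *divisorial* if its residue field has transcendence degree $\operatorname{ht}\mathfrak p-1$ over $\kappa(\mathfrak p)$. A *divisorial filtration* $\mathcal I=\{I_n\}$ has the form
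$$I_n=\{g\in R: v_i(g)\ge na_i\text{ for }1\le i\le r\},\tag{1}$$
with $v_i$ divisorial and $a_i\in\mathbb Q_{>0}$. Put
$$R[\mathcal I]=\bigoplus_{n\ge0} I_nt^n,\qquad Z(\mathcal I)=\operatorname{Proj}R[\mathcal I].$$
The *fiber cone* is $R[\mathcal I]/\mathfrak mR[\mathcal I]$. Its Proj is the closed fiber $Z_0(\mathcal I)$ of $Z(\mathcal I)$.

### Previous results

To my knowledge, the best known results are the following.

1. If $R$ is excellent, normal and two-dimensional, then $Z(\mathcal I)$ is Noetherian for every divisorial filtration. This is due to Russo and, by a different proof, to Cutkosky; see [C1, Theorem 1.1] and [C2].
2. There exist three-dimensional excellent normal local rings with an $\mathfrak m$-primary divisorial filtration whose Proj is not Noetherian [C1, Theorem 4.3]. These rings are singular: they are obtained by adjoining a variable to a suitable surface singularity.
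3. There is a non-divisorial filtration on a two-dimensional regular local ring whose closed fiber has infinitely many one-dimensional components [C1, Theorem 6.3].

Cutkosky asks in [C1, §1] whether a *divisorial* filtration on an excellent normal local ring can have a fiber cone with infinitely many minimal primes. The later finiteness results on analytic spread [C3] and on numbers of generators [Mo] do not decide this.

### New results

**Theorem A.** *Every Noetherian local domain of dimension at least $3$ has a divisorial filtration $\mathcal I$ by $\mathfrak m$-primary ideals such that $Z(\mathcal I)$ is not locally Noetherian. On $k[x,y,z]_{(x,y,z)}$ with $\operatorname{char}k=0$, a single valuation suffices.*

The first assertion includes regular rings, finite residue fields and mixed characteristic.

For pairs $x=(x_0,x_1)$ and $y=(y_0,y_1)$, define
$$F(x,y)=x_0^2y_0^2+x_0x_1y_0y_1+x_1^2y_1^2,\qquad G(x,y)=x_0^2y_1^2+x_1^2y_0^2.$$

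**Theorem B.** *Let $R$ be an excellent local domain of dimension at least $4$, and let $x_0,x_1,y_0,y_1$ be part of a system of parameters. Put $\mathfrak a=(F(x,y),G(x,y))$ and $\mathfrak c=(x_0,x_1)(y_0,y_1)$. Then*
$$I_n=\overline{\mathfrak a^n}:\mathfrak c^\infty$$
*is a divisorial filtration, and $Z_0(\mathcal I)$ has infinitely many irreducible components of positive dimension. In particular, the fiber cone has infinitely many minimal primes.*

*If $R$ is $\mathbb Q[x_0,x_1,y_0,y_1]$ localized at the origin, the $I_n$ are the symbolic powers of a prime ideal of height two.*

**Theorem C.** *Let $R$ be an excellent normal local domain of dimension at most $3$. For every divisorial filtration, $Z_0(\mathcal I)$ has only finitely many irreducible components of positive dimension.*

Together with result 1 above, these theorems give two exact thresholds.

**Corollary.** *Let $R$ be an excellent normal local domain of dimension $d\ge2$.*

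* *$Z(\mathcal I)$ is Noetherian for all divisorial $\mathcal I$ if and only if $d=2$.*
* *$Z_0(\mathcal I)$ has finitely many positive-dimensional components for all divisorial $\mathcal I$ if and only if $d\le3$.*

The filtration in Theorem B cannot be chosen $\mathfrak m$-primary, by Proposition 2.1 below. I do not decide whether $Z_0(\mathcal I)$ can have infinitely many zero-dimensional components when $d=3$.

**Sources of ideas.** Section 3 uses a ramification obstruction to two polynomials having a common composite; compare [BWZ]. The one-valuation example adapts Zariski's classical use of a non-torsion point on a cubic. The recursion in Section 4 is a homogeneous form of the Quispel–Roberts–Thompson map of a pencil of biquadratic curves. It was suggested by the infinite-order symmetry of divisor classes on blowups of $\mathbb P^1\times\mathbb P^1$ used by Dionne and Roth [DR].

## 2. Preliminaries

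Over an excellent domain, the divisorial valuations are, up to scaling, the orders of vanishing along prime divisors on normal projective birational models. The dimension formula holds for these models.

For a proper scheme over a local ring, nefness and numerical equivalence are tested on curves in the closed fiber. On a projective scheme, ampleness depends only on the numerical class. We use the following results.

* **Fujita vanishing** [K, Theorem 1.5]. Let $X$ be projective over a Noetherian ring, $H$ an ample invertible sheaf and $\mathcal G$ a coherent sheaf. There is $m_0$ such that $H^i(X,\mathcal G\otimes H^m\otimes N)=0$ for all $i>0$, all $m\ge m_0$ and all nef invertible $N$.
* **Theorem of the base** [K, Theorem 1.4]. If $X$ is proper over a Noetherian ring, then $\operatorname{Pic}X$ modulo numerical equivalence has finite rank.
* **Resolution** [CP]. An integral separated excellent Noetherian scheme of dimension at most three admits a proper birational morphism from a regular scheme.
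* **Hartshorne–Lichtenbaum vanishing** [BS, 8.2.1]. Let $T$ be a Noetherian local ring of dimension $e$ whose completion is a domain. If $\dim T/J>0$, then $H^e_J(M)=0$ for all $T$-modules $M$.

The following elementary observation uses prime ideals that also appear in [C3].

**Proposition 2.1.** *If all $v_i$ in (1) are centered at $\mathfrak m$, then the fiber cone has at most $r$ minimal primes.*

*Proof.* The ideal $P_i=\bigoplus_n\{g\in I_n:v_i(g)>na_i\}t^n$ is prime and contains $\mathfrak m$. Suppose $gt^n$ lies in every $P_i$. Then $g\in\mathfrak m$, and $g^l\in I_{(l+1)n}$ for large $l$. Hence
$$(gt^n)^{l+1}=g\cdot g^lt^{(l+1)n}\in\mathfrak mR[\mathcal I].$$
Thus $\sqrt{\mathfrak mR[\mathcal I]}=\bigcap_iP_i$. ∎

## 3. Proof of Theorem A

### 3.1. Witnesses

Let $(S,\mathfrak n)$ be a Noetherian local domain, and let $\mathcal J$ be a divisorial filtration whose valuations are centered at $\mathfrak n$. A *witness* for $\mathcal J$ consists of nonzero elements $f\in J_1$ and $g_n\in J_n$ for $n\ge1$, together with a valuation $w$ with values in the lexicographically ordered group $\mathbb Q^2$. We require that $w$ be nonnegative on $S$, that its first coordinate be positive on $\mathfrak n$, and that:

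* **(W1)** $w(g)\ge n\,w(f)$ for all $n$ and all $g\in J_n$;
* **(W2)** the sequence $w(g_n/f^n)$ is strictly decreasing.

If a witness exists, then $Z(\mathcal J)$ is not locally Noetherian. Indeed, by (W1), $w$ is nonnegative on the coordinate ring $\bigcup_n f^{-n}J_n$ of the chart $D_+(ft)$. By (W2), the ideal of this ring generated by all the $g_n/f^n$ is not finitely generated.

For an invertible ideal sheaf $L$ on a proper birational model, let $w(L)$ denote the value of a generator of $L$ at the center of $w$.

**Lemma 3.1.** *Let $S$ be normal, let $X\to\operatorname{Spec}S$ be projective and birational with $X$ integral, and let $L\subset\mathcal O_X$ be a nef invertible ideal sheaf. Suppose that $H^0(X,L^n)\subset J_n$ for all $n$, and that $w(L)<w(f)$. Then there are $g_n\in J_n$ satisfying (W2).*

*Proof.* Since $X$ is the blowup of an ideal, it has an ample invertible ideal sheaf $H$. Choose a closed point $o$ in the closure of the center of $w$, with ideal sheaf $\mathfrak m_o$. By Fujita vanishing, after replacing $H$ by a power,
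$$H^1(X,\mathfrak m_o\otimes H\otimes L^n)=0\quad\text{for all }n\ge0.$$
So some $g_n\in H^0(X,HL^n)\subset J_n$ generates $HL^n$ at $o$, and hence at the center of $w$. Then $w(g_n/f^n)=w(H)+n(w(L)-w(f))$, which is strictly decreasing. ∎

### 3.2. Regular rings of dimension three

**Proposition 3.2.** *Every complete regular local ring $(S,\mathfrak n,k)$ of dimension three has a divisorial filtration with a witness.*

*Proof.* Let $x,y,z$ be regular parameters.

**Step 1: two planes.** Let $Y\subset\mathbb P^3_S$ be the blowup of $\mathfrak b=(xy,z,x^3,y^3)$, with corresponding coordinates $(T_0:T_1:U_1:U_2)$. Since $U_1U_2=xy\,T_0^2$, its closed fiber is contained in the union of the planes
$$\Pi_1=\{U_2=0\},\qquad \Pi_2=\{U_1=0\}$$
of $\mathbb P^3_k$.

Let $\nu_1$ and $\nu_2$ be the monomial valuations with weights $(1,2,3)$ and $(2,1,3)$ on $(x,y,z)$. Put
$$\tau=z/(xy),\qquad u_1=x^2/y,\qquad u_2=y^2/x.$$
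The residue field of $\nu_i$ is the rational function field $k(\tau,u_i)$. Its center on $Y$ is therefore the generic point of $\Pi_i$. So the reduced closed fiber is exactly $\Pi_1\cup\Pi_2$.

**Step 2: the filtration.** Consider the following elements of $\mathfrak b^3$:
$$f=(xy)^3,\qquad h_1=z^2(z-xy)+x^3(xy)^2,\qquad h_2=z(z-xy)^2+y^3(xy)^2.$$
On $\Pi_i$, the sections $f,h_i$ span a pencil of cubics. The rational functions $\theta_i=(h_i/f)|_{\Pi_i}$ are
$$\theta_1=\tau^2(\tau-1)+u_1,\qquad \theta_2=\tau(\tau-1)^2+u_2.$$
The base scheme $B_i\subset\Pi_i$ of the pencil is supported at the point $T_0=T_1=0$ of $\Pi_i$. This point is not on the other plane.

Let $\mathcal K\subset\mathcal O_Y$ be the ideal of $B_1\sqcup B_2$. Let $X\to Y$ be its blowup, and put $L=\mathfrak b^3\mathcal K\mathcal O_X$. Then $f\in H^0(X,L)$.

The strict transform $\Pi_i'$ is the blowup of $\Pi_i$ along $B_i$, so $L|_{\Pi_i'}$ is generated by $f$ and $h_i$. Also, $L$ is ample relative to $Y$. Every curve in the closed fiber of $X$ is contracted in $Y$ or lies in some $\Pi_i'$. Hence $L$ is nef.

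Let $\widetilde X$ be the normalization of $X$, and set
$$J_n=H^0(\widetilde X,L^n\mathcal O_{\widetilde X})\subset S.$$
This ideal is defined by the conditions $\operatorname{ord}_E(g)\ge n\operatorname{ord}_E(L)$, where $E$ runs over the prime divisors in the closed fiber of $\widetilde X$. So $\mathcal J$ is a divisorial filtration with valuations centered at $\mathfrak n$.

**Step 3: residues are constant.** Let $g\in J_n$. Since $\nu_i(L)=\nu_i(f)=9$, the element $g/f^n$ has a residue $r_i\in k(\tau,u_i)$ at $\nu_i$. We claim that $r_1\in k$.

Let $V$ be a valuation ring of $k(\Pi_i)$ containing $k[\theta_i]$. At its center on $\Pi_i'$, the section $f$ generates $L$. The composite of $\nu_i$ with $V$ has this same center on $X$. So $g/f^n$ lies in the composite valuation ring, which means that $r_i\in V$.

It follows that $r_i$ is integral over $k[\theta_i]$. As $k(\Pi_i)=k(\tau,\theta_i)$, we obtain $r_i=\varphi_i(\theta_i)$ for a polynomial $\varphi_i$ over $k$.

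Now write $g$, modulo $\mathfrak n^{9n+1}$, as a finite sum of distinct monomials in $x,y,z$ with unit coefficients. Each of these monomials has both weights at least $9n$. If one of them, $x^ay^bz^c$, has $\nu_1$-weight exactly $9n$, then
$$x^ay^bz^c=f^n\tau^cu_1^j,\qquad j=(a-b)/3\in\mathbb Z.$$
Its $\nu_2$-weight is $9n+3j$, so $j\ge0$. The symmetric statement holds for $\nu_2$.

Thus $r_1|_{u_1=0}$ and $r_2|_{u_2=0}$ are both given by the monomials having both weights equal to $9n$. Therefore
$$\varphi_1\big(\tau^2(\tau-1)\big)=\varphi_2\big(\tau(\tau-1)^2\big).$$
Subtract the common constant $\varphi_1(0)=\varphi_2(0)$. If the resulting polynomials are nonzero, let $e_1,e_2\ge1$ be their orders at $0$. Comparing orders at $\tau=0$ gives $2e_1=e_2$. Comparing orders at $\tau=1$ gives $e_1=2e_2$. This is impossible, so the claim holds.

**Step 4: the witness.** Let $w$ be the composite of $\nu_1$ with the order along the line $\ell=\{T_0=0\}\subset\Pi_1$. Explicitly,
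$$w(g)=\Big(\nu_1(g),\ \operatorname{ord}_\ell\big(\overline{g/x^{\nu_1(g)}}\big)\Big).$$
Step 3 gives (W1). At the center of $w$, the sheaf $L$ is generated by $z^3$, and $w(f/z^3)=(0,3)>0$. Lemma 3.1 gives (W2). ∎

### 3.3. Arbitrary local domains

**Adjoining a variable.** Suppose a complete regular local ring $S$ has a filtration $\mathcal J$, given by $(v_i,a_i)$, with witness $(w,f,g_n)$. On $S[[s]]$ take the Gauss valuations
$$v_i'\Big(\sum c_js^j\Big)=\min_j\{v_i(c_j)+ja_i\},\qquad w'\Big(\sum c_js^j\Big)=\min_j\{w(c_j)+jw(f)\}.$$
The residual transcendence degree of $v_i'$ exceeds that of $v_i$ by one, so $v_i'$ is divisorial; compare [C1, Lemma 4.1].

The $n$th ideal defined by the $(v_i',a_i)$ consists of the series with $c_j\in J_{n-j}$ for all $j<n$. Hence $(w',f,g_n)$ is a witness for this filtration.

**Finite extensions.** Let $R$ be a Noetherian local domain of dimension $d\ge3$. Choose a minimal prime $\mathfrak q$ of $\widehat R$ such that $R'=\widehat R/\mathfrak q$ has dimension $d$. By flatness, $R$ embeds in $R'$.

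By Cohen's structure theorem, $R'$ is finite over a subring $S$ which is a power series ring over a field or over a complete discrete valuation ring. By Proposition 3.2 and the preceding step, $S$ has a filtration $\mathcal J$, given by $(v_i,a_i)$, with a witness $(w,f,g_n)$.

Let $v_{ij}$ be the finitely many extensions of $v_i$ to $\operatorname{Frac}R'$. They are divisorial and centered at the maximal ideal of $R'$. Put
$$J_n'=\{g\in R':v_{ij}(g)\ge na_i\text{ for all }i,j\}.$$
Let $w'$ be any extension of $w$. It takes values in $\mathbb Q^2$ and is nonnegative on $R'$, and its first coordinate is positive on the maximal ideal.

Let $g\in J_n'$ have minimal polynomial $T^e+c_1T^{e-1}+\dots+c_e$ over $\operatorname{Frac}S$. The coefficients lie in $S$, since $S$ is normal. For any extension of $v_i$ to an algebraic closure, every conjugate of $g$ has value at least $na_i$. Hence $c_l\in J_{ln}$, and so $w(c_l)\ge ln\,w(f)$.

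The equation for $g$ now forces $w'(g)\ge n\,w(f)$. Thus $(w',f,g_n)$ is a witness for $\mathcal J'$.

**Descent to $R$.** Since $R$ is dense in $R'$, restricting $v_{ij}$ to $\operatorname{Frac}R$ does not change its residue field. The restrictions are therefore divisorial and centered at $\mathfrak m$. So $I_n=J_n'\cap R$ is an $\mathfrak m$-primary divisorial filtration.

Replace $f$ and each $g_n$ by a sufficiently close element of $R$. This preserves their $w'$-values and their membership in the open ideals $J'_1$ and $J'_n$. We obtain a witness for $\mathcal I$, which proves the first assertion of Theorem A.

### 3.4. A single valuation

Let $S=k[x,y,z]_{(x,y,z)}$ with $\operatorname{char}k=0$. Let $Y$ be the blowup of $\mathfrak n$, with exceptional plane $\Pi$. Put
$$f=y^2z-x^3,\qquad C=\{f=0\}\subset\Pi,\qquad P=(1:1:1)\in C.$$
The elements $z$, $\phi=f/z^3$ and $u=x/z-1$ are regular parameters of $Y$ at $P$. Let $v$ be the monomial valuation giving them weights $9,9,1$. Put $J_n=\{g:v(g)\ge36n\}$, so that $f\in J_1$.

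Let $h$ be a form of degree $e>0$ not divisible by $f$. Parametrize $C$ by $(s:1:s^3)$. The polynomial $h(s,1,s^3)$ is nonzero, has degree at most $3e$, and has no $s^{3e-1}$ term. So it is not a multiple of $(s-1)^{3e}$. Hence
$$v(h/z^e)\le\operatorname{ord}_P(h|_C)<3e.$$
Consequently every nonzero form $h$ of degree $e$ satisfies $v(h)\le12e$, with equality only for scalar multiples of powers of $f$.

The value of a polynomial is the minimum of the values of its homogeneous parts. It follows that
$$J_n\subset kf^n+\mathfrak n^{3n+1}.$$
This gives (W1) for the composite $w$ of $\operatorname{ord}_{\mathfrak n}$ with $\operatorname{ord}_C$.

Let $X$ be the blowup of $Y$ along the ideal $\mathcal K=(z,\phi,u^9)$ supported at $P$, and put $L=\mathfrak n^3\mathcal K\mathcal O_X$. On the strict transform of $\Pi$, the section $f$ of $L$ cuts out the integral curve $C'\cong C$, and $L\cdot C'=9-9=0$. So $L$ is nef on that surface. Being ample relative to $Y$, it is nef on $X$.

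Finally, $v(L)=36$ and $w(L)<w(f)$, so Lemma 3.1 gives (W2). This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

### 4.1. A recursion

The forms $F,G$ are symmetric in $x,y$. They are coprime over every field. Indeed, over an algebraic closure their irreducible factors have the shapes $x_0y_0-\omega x_1y_1$ and $x_0y_1-\iota x_1y_0$ respectively, with $\omega,\iota\neq0$.

For pairs $a,b,s$, put
$$\Phi(a,b;s)=s_0F(a,b)+s_1G(a,b),\qquad [a,b]=a_0b_1-a_1b_0.$$
For a valuation $v$, write $v(a)=\min\{v(a_0),v(a_1)\}$. As a quadratic form in $X=(X_0,X_1)$,
$$\Phi(X,b;s)=(s_0b_0^2+s_1b_1^2)X_0^2+s_0b_0b_1X_0X_1+(s_0b_1^2+s_1b_0^2)X_1^2.$$

Over any field, this form is nonzero whenever $b\ne0$ and $s\ne0$. If $s_0b_0b_1\ne0$, the middle coefficient is nonzero. Otherwise one of the outer coefficients is nonzero. Rescale $b,s$ and apply this over the residue field of a valuation $v$. We find that *the minimum value of the three coefficients is exactly $2v(b)+v(s)$*.

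For $s\neq0$, call a sequence $(p_i)_{i\in\mathbb Z}$ of nonzero pairs over a field an *$s$-chain* if
$$\Phi(X,p_i;s)=[X,p_{i-1}]\,[X,p_{i+1}]\quad\text{for all }i.\tag{2}$$
Any nonzero $p_0,p_1$ with $\Phi(p_0,p_1;s)=0$ extend to a unique $s$-chain. At each step, divide the quadratic form by its known linear factor, and use the symmetry of $\Phi$ to continue.

Gauss's lemma applied to (2) gives, for every valuation $v$,
$$v(p_{i-1})-2v(p_i)+v(p_{i+1})=v(s).\tag{3}$$
With $n_i=i(i-1)/2$, it follows that
$$v(p_i)=(1-i)v(p_0)+i\,v(p_1)+n_i\,v(s).\tag{4}$$
Also, if $(p_i)$ is an $s$-chain and $\lambda\ne0$, then $(\lambda^{n_i}p_i)$ is a $\lambda s$-chain.

Now take $x,y$ to be pairs of indeterminates over $\mathbb Z$, and set
$$\sigma(x,y)=(G(x,y),-F(x,y)).$$
Let $p_i(x,y)$ be the $\sigma(x,y)$-chain with $p_0=x$ and $p_1=y$. If $v$ is nonnegative on $\mathbb Z[x,y]$, then $v(\sigma)\ge2v(x)+2v(y)$. So (4) gives
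$$v(p_i)\ge(i-1)^2v(x)+i^2v(y).\tag{5}$$
Hence the entries of $p_i$ belong to $\mathbb Z[x,y]$. Taking $v$ to be the $(y_0,y_1)$-adic order shows that they lie in the ideal $(y_0,y_1)$ when $i\ne0$.

The identities (2) specialize to any domain. They give a chain whenever the specializations of $x$, $y$ and $\sigma(x,y)$ are nonzero.

### 4.2. Open subsets of the closed fiber

Return to the ring $R$ of Theorem B, of dimension $d$. By analytic independence of parameters [Ma, Theorem 14.5], $\sigma(x,y)\ne0$.

The ideals $\overline{\mathfrak a^n}$ are defined by the inequalities $v(g)\ge nv(\mathfrak a)$, where $v$ runs over the Rees valuations of $\mathfrak a$. These valuations are divisorial because $R$ is excellent. Saturation by $\mathfrak c$ retains exactly those with $v(x)=v(y)=0$. Thus $\mathcal I$ is divisorial.

By (4), both entries $p_{i,0},p_{i,1}$ of $p_i=p_i(x,y)$ lie in $I_{n_i}$. For $i\ge2$, define the open subset
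$$\Omega_i=Z_0(\mathcal I)\cap\big(D_+(p_{i,0}t^{n_i})\cup D_+(p_{i,1}t^{n_i})\big)$$
of $Z_0(\mathcal I)$.

**Lemma 4.1.** *If $j\ge i+2$, then $\Omega_i\cap\Omega_j=\emptyset$.*

*Proof.* Suppose a point lies in both sets. Choose a valuation $v$ dominating its local ring on $Z(\mathcal I)$. Then $v(p_i)/n_i$ and $v(p_j)/n_j$ both equal
$$\gamma=\min\{v(g)/n:n\ge1,\ 0\ne g\in I_n\},$$
computed in the divisible hull of the value group.

Put $\alpha_l=v(p_l)-n_l\gamma$. By (3), this sequence has constant second difference $v(\sigma)-\gamma$. That difference is nonnegative because $F,G\in I_1$. Moreover $\alpha_l\ge0$ for $i\le l\le j$, and $\alpha_i=\alpha_j=0$.

By convexity, $\alpha_l=0$ for $i\le l\le j$. This range contains three consecutive integers, so the whole sequence is zero. But $\alpha_0=v(x)>0$, since the point lies over $\mathfrak m$. This is a contradiction. ∎

**Lemma 4.2.** *For each $j\ge2$, the set $\Omega_j$ has positive dimension.*

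*Proof.* We run the recursion backwards from position $j$ to construct a homomorphism out of $R[\mathcal I]$.

**Step 1: an auxiliary ring.** Let $a=(a_0,a_1)$ and $b=(b_0,b_1)$ be new variables. Put $q_i=p_{i-j}(a,b)$, so that $q_j=a$ and $q_{j+1}=b$. By (5), the entries of $q_0$ and $q_1$ lie in $(b_0,b_1)$.

Complete $x,y$ to a system of parameters of $R$ by elements $z_1,\dots,z_{d-4}$, and form
$$B_0=\widehat R[[a_0,a_1,b_0,b_1]]\big/\big(z_1,\dots,z_{d-4},\ x-q_0,\ y-q_1\big).$$
There are $d$ equations, so $\dim B_0\ge4$. The quotient $B_0/(a,b)$ is Artinian, so $\dim B_0=4$.

Let $B$ be the normalization of a four-dimensional domain quotient of $B_0$. It is a complete normal local domain with system of parameters $a_0,a_1,b_0,b_1$, and $R\to B$ is a local homomorphism. We now compute in $B$.

Put $s=\sigma(a,b)$. In $B/(s_0,s_1)$, the ideal $(a,b)$ is primary to the maximal ideal. Its fiber cone is a quotient of a polynomial ring in four variables modulo the coprime forms $F,G$. Hence $\dim B/(s_0,s_1)\le2$.

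So the ideals $(a_0,a_1)$, $(b_0,b_1)$ and $(s_0,s_1)$ all have height two. In particular, $(q_i)$ is an $s$-chain, with $q_0=x$ and $q_1=y$. For the valuation $v$ of any height-one prime of $B$, we have $v(a)=v(b)=v(s)=0$. By (3),
$$v(x)=v(y)=0.\tag{6}$$

Since $\Phi(x,y;s)=0$, we have $\sigma(x,y)=e\,s$ for some $e\in\operatorname{Frac}B$. Every height-one valuation is nonnegative on $e$, so $e\in B$.

**Step 2: $e\ne0$.** Suppose $e=0$. The equations $F=G=0$ define a finite subscheme of $\mathbb P^1\times\mathbb P^1$. So the points $[x],[y]\in\mathbb P^1$ are algebraic over the prime field of $\operatorname{Frac}B$.

By (2), every point $[q_i]$ is rational over the field generated by the affine coordinates of $[x],[y],[s]$. That field has transcendence degree at most one. Thus $a_1/a_0$ and $b_1/b_0$ are algebraically dependent over the prime field.

Clearing denominators gives a homogeneous relation among $a_0,a_1,b_0,b_1$ with at least one unit coefficient. (In characteristic zero, take coprime integer coefficients.) This contradicts analytic independence of parameters.

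**Step 3: two points of $\Omega_j$.** If $g\in I_n$, then $g\mathfrak c^N\subset\overline{\mathfrak a^n}$ for some $N$. We have $\mathfrak aB\subset eB$. By (6) and normality, the image of $g$ lies in $e^nB$. We obtain a graded $R$-algebra homomorphism
$$\psi:R[\mathcal I]\to B[t],\qquad gt^n\mapsto (g/e^n)t^n.$$
By scaling and uniqueness of chains, $p_i(x,y)=e^{n_i}q_i$ in $B$. In particular,
$$\psi(p_{j,l}t^{n_j})=a_lt^{n_j}\qquad(l=0,1).$$

Choose a minimal prime $\mathfrak p$ of $(b_0,b_1)B$ and a minimal prime $\mathfrak p'$ of $\mathfrak p+a_0B$. The elements $a_0,a_1$ form a system of parameters of the two-dimensional domain $B/\mathfrak p$. Hence $a_0\notin\mathfrak p$ and $a_1\notin\mathfrak p'$.

The prime $\mathfrak p$ contains the entries of $x=q_0$ and $y=q_1$, and the $z_l$ vanish in $B$. So $\mathfrak p$ lies over $\mathfrak m$. Therefore
$$\psi^{-1}(\mathfrak pB[t])\subsetneq\psi^{-1}(\mathfrak p'B[t])$$
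are homogeneous primes containing $\mathfrak m$, and neither contains $p_{j,1}t^{n_j}$. They give a nontrivial specialization in $\Omega_j$. ∎

By Lemma 4.2, each $\Omega_j$ meets a positive-dimensional irreducible component of $Z_0(\mathcal I)$. By Lemma 4.1, an irreducible component meets at most two of the $\Omega_j$. There are therefore infinitely many positive-dimensional components. They correspond to distinct minimal primes of the fiber cone.

### 4.3. The example over $\mathbb Q$

In the affine coordinates $\xi=x_1/x_0$ and $\eta=y_1/y_0$, the equations $F=G=0$ read
$$1+\xi\eta+(\xi\eta)^2=0,\qquad \xi^2+\eta^2=0.$$
At a solution, $\xi^2$ is a primitive twelfth root of unity. So $\xi$ is a primitive twenty-fourth root of unity and has degree eight over $\mathbb Q$.

Two curves of bidegree $(2,2)$ have intersection number eight. Hence $F=G=0$ is a single reduced closed point of $\mathbb P^1_{\mathbb Q}\times\mathbb P^1_{\mathbb Q}$. Let $\mathfrak P\subset R$ be its height-two prime.

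Outside $V(\mathfrak c)$, the ideals $\mathfrak a$ and $\mathfrak P$ agree and define a regular subscheme. So $\overline{\mathfrak a^n}$ and $\mathfrak P^{(n)}$ agree there. Since $\mathfrak P^{(n)}$ is $\mathfrak c$-saturated, $I_n=\mathfrak P^{(n)}$. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

Let $\mathcal I$ be given by (1). Call a prime divisor on a birational model *exceptional* if its image in the base has codimension at least two.

By resolution, there is a proper birational morphism $X\to\operatorname{Spec}R$, with $X$ regular, such that every $v_i$ corresponds to a prime divisor on $X$. Let $\rho$ be the rank of $\operatorname{Pic}(X_{\widehat R})$ modulo numerical equivalence.

Let $\zeta_1,\dots,\zeta_N$ be the generic points of distinct positive-dimensional components of $Z_0(\mathcal I)$. We prove that
$$N\le r+\rho.$$
Each residue field $\kappa(\zeta_l)$ is transcendental over $k$. Indeed, the corresponding reduced component has a local ring which is not a field, whereas a domain algebraic over $k$ is a field.

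**Step 1: $Z(\mathcal I)$ is of finite type near each $\zeta_l$.** By graded prime avoidance, all the $\zeta_l$ lie in one chart $D_+(ft^n)=\operatorname{Spec}A$, where $n>0$ and $0\neq f\in I_n\subset\mathfrak m$. From (1),
$$A=\bigcup_m f^{-m}I_{mn}=R[1/f]\ \cap\bigcap_{v_i(f)=na_i}\mathcal O_{v_i}.$$
Thus $A$ is a Krull domain.

Let $\Sigma$ be the set of $i$ for which $\mathcal O_{v_i}$ is a localization of $A$ at a height-one prime. A Krull domain is the intersection of its height-one localizations, and these belong to every defining family [Ma, Theorem 12.3]. Hence
$$A=R[1/f]\cap\bigcap_{i\in\Sigma}\mathcal O_{v_i}.\tag{7}$$

Each $\mathcal O_{v_i}$ is essentially of finite type over $R$. Using excellence, we can therefore choose a normal finitely generated $R$-subalgebra $A_0\subset A$ such that:

* $\mathcal O_{v_i}$ is a localization of $A_0$ for every $i\in\Sigma$;
* the primes $\mathfrak q_l=\zeta_l\cap A_0$ are distinct, and their residue fields are transcendental over $k$.

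The dimension formula gives $\operatorname{ht}\mathfrak q_l\le2$.

Let $\Delta\subset\operatorname{Spec}A_0$ be the union of the components of $V(f)$ other than the centers of the $v_i$ with $i\in\Sigma$. Since $A_0[1/f]=R[1/f]$, normality and (7) give
$$A=\Gamma(\operatorname{Spec}A_0\setminus\Delta,\mathcal O).\tag{8}$$

Suppose that $\mathfrak q_l\in\Delta$. Put $T=(A_0)_{\mathfrak q_l}$ and $U=\operatorname{Spec}T\setminus\Delta$. Then $U$ is affine. This is clear if $\dim T=1$. If $\dim T=2$, then $\widehat T$ is a normal domain, and Hartshorne–Lichtenbaum vanishing gives
$$H^1(U,\widetilde M)=H^2_\Delta(M)=0$$
for every $T$-module $M$, so Serre's criterion applies.

By (8), $\operatorname{Spec}(A\otimes_{A_0}T)=U$. This scheme has no point over $\mathfrak q_l$, which contradicts the existence of $\zeta_l$.

Thus $\mathfrak q_l\notin\Delta$. By (8), $\operatorname{Spec}A\to\operatorname{Spec}A_0$ is an isomorphism over a neighborhood of $\mathfrak q_l$. In particular, $\mathfrak q_l$ is minimal over $\mathfrak mA_0$. Moreover, every height-one prime of $A_0$ that contains $f$ and is contained in $\mathfrak q_l$ is the center of some $v_i$ with $i\in\Sigma$.

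It follows that at most $r$ of the $\mathfrak q_l$ have height one. Discard these, and let $N'$ be the number remaining. We must show that $N'\le\rho$. We may assume $N'>0$, in which case $\dim R=3$.

**Step 2: one divisor for each component.** Embed $\operatorname{Spec}A_0$ as an open subset of a normal projective birational $R$-scheme $Y$. The closures $\Gamma_1,\dots,\Gamma_{N'}$ of the remaining $\mathfrak q_l$ are curves, and they are irreducible components of the closed fiber.

An exceptional divisor meeting $\operatorname{Spec}A_0$ lies in $V(f)$. So Step 1 gives:

$(*)$ *Every exceptional prime divisor of $Y$ containing some $\Gamma_l$ also appears as a divisor on $X$.*

Now base change to $\widehat R$. By excellence, $X$ remains regular and $Y$ remains normal. Both remain integral and birational over the base, and their closed fibers do not change.

Property $(*)$ also persists. By flatness, an exceptional divisor after base change lies over the generic point of an exceptional divisor of $Y$. If it contains $\Gamma_l$, then $Y\dashrightarrow X$ is a local isomorphism at that generic point, and it remains one after base change. We may therefore assume that $R$ is complete.

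Choose a closed point $o_l\in\Gamma_l$ that lies on no other component of the closed fiber, and on no exceptional divisor which does not contain $\Gamma_l$. On a small affine neighborhood of $o_l$, choose a function whose zero scheme meets the closed fiber only at $o_l$.

Since $R$ is henselian, this zero scheme has an open and closed part $D_l$ that contains $o_l$ and is finite over $R$. Being finite over $R$, it is closed in $Y$. So $D_l$ is an effective Cartier divisor on $Y$ that meets the closed fiber only at $o_l$. Consequently,
$$D_l\cdot\Gamma_l>0,\qquad D_l\cdot\Gamma_{l'}=0\quad(l'\ne l).\tag{9}$$

Every nonempty closed subset of $Y$ meets the closed fiber. Hence, by $(*)$, the $D_l$ are disjoint from every exceptional divisor of $Y$ that does not appear on $X$.

**Step 3: numerical independence on $X$.** Choose a normal projective birational $R$-scheme $W$ with birational morphisms $\alpha:W\to X$ and $\beta:W\to Y$.

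Suppose $N'>\rho$. Then there is a nontrivial integer combination $D=\sum c_lD_l$ such that $M=\alpha_*\beta^*D$ is numerically trivial on $X$. Here $M$ is Cartier because $X$ is regular. Put
$$\Theta=\alpha^*M-\beta^*D.$$
Every component of $\Theta$ is contracted by $\alpha$. By (9), $\beta^*D$ is not numerically trivial, so $\Theta\ne0$. Replacing $D$ by $-D$ if necessary, assume that $\Theta$ has a positive coefficient.

We finish as in the usual proof of the negativity lemma. Since $W$ is the blowup of an ideal, it has an effective Cartier divisor $H$ with $-H$ ample. Let $\lambda\ge0$ be the largest rational number such that $H-\lambda\Theta$ is effective. Some component $E$ of $\Theta$ is then not contained in the support of $H-\lambda\Theta$.

There are two cases.

* If $\beta(E)$ has codimension at least two in $Y$, let $V$ be the generic fiber of $E\to\beta(E)$.
* Otherwise $\beta(E)$ is an exceptional divisor of $Y$ that does not appear on $X$, so it is disjoint from the support of $D$. Let $V$ be the generic fiber of $E$ over its image in $\operatorname{Spec}R$.

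In both cases $V$ is an integral projective scheme over a field, of positive dimension by the dimension formula. In both cases $\mathcal O_W(\beta^*D)$ is trivial on $V$.

The $\mathbb Q$-divisor $-H+\lambda\alpha^*M$ is numerically equivalent to $-H$, so it is ample. Its restriction to $V$ is $\mathbb Q$-linearly equivalent to $-(H-\lambda\Theta)|_V$, which is the negative of an effective divisor. Such a class cannot be ample on a projective variety of positive dimension.

This contradiction shows that $N'\le\rho$. Hence $N\le r+\rho$. ∎
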